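# A short proof of the Bourgain–Brezis–Mironescu theorem for ball Banach Sobolev spaces on uniform domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu, Yang and Yuan proved a Bourgain–Brezis–Mironescu formula and characterization for the Sobolev space $W^{1,X}(\Omega)$, where $X$ is a ball Banach function space and $\Omega$ is a bounded $(\varepsilon,\infty)$-domain. We give a short, self-contained proof. One pointwise inequality reduces the formula to Lebesgue's differentiation theorem for $\nabla f$. The proof uses no extension operator, no weights, no extrapolation and no approximation by smooth functions. It also works under weaker hypotheses.

## 1. Introduction

### 1.1. Setting

Functions are real valued, and $1\le p<\infty$.

A *ball Banach function space* [14] is a Banach space $X=\{g:\|g\|_X<\infty\}$ of measurable functions on $\mathbb R^n$ with the following properties:

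- if $|g|\le|h|$ a.e., then $\|g\|_X\le\|h\|_X$;
- if $0\le g_k\uparrow g$ a.e., then $\|g_k\|_X\uparrow\|g\|_X$ (the Fatou property);
- for every ball $B$, we have $\mathbf 1_B\in X$ and $\int_B|g|\le C_B\|g\|_X$.

Its norm is *absolutely continuous* if $\|g\mathbf 1_{S_k}\|_X\to0$ whenever $g\in X$ and $\mathbf 1_{S_k}\to0$ a.e. The associate space $X'$ and the space $Y=X^{1/p}$ are defined by
$$
\|h\|_{X'}=\sup_{\|g\|_X\le1}\int|gh|,\qquad \big\||g|^p\big\|_Y=\|g\|_X^p .
$$
Note that $X'$ contains all bounded measurable functions of bounded support.

For a function $f$ on an open set $\Omega$, $\|f\|_{X(\Omega)}$ is the $X$-norm of its extension by zero. The norm of a vector field means the norm of its length. We put
$$
\dot W^{1,X}(\Omega)=\{f\in W^{1,1}_{\rm loc}(\Omega):\|\nabla f\|_{X(\Omega)}<\infty\},\qquad W^{1,X}(\Omega)=X(\Omega)\cap\dot W^{1,X}(\Omega).
$$

Let $0<\varepsilon\le1$, and let $d(z)=\operatorname{dist}(z,\partial\Omega)$, with $d=\infty$ if $\Omega=\mathbb R^n$. The open set $\Omega$ is an *$(\varepsilon,\infty)$-domain* [10], or uniform domain, if any two distinct points $x,y\in\Omega$ are joined by a curve $\gamma\subset\Omega$ with
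$$
\operatorname{length}(\gamma)\le\frac{|x-y|}{\varepsilon},\qquad d(z)\ge\varepsilon\,\frac{|z-x|\,|z-y|}{|x-y|}\quad(z\in\gamma).\tag{1}
$$

Throughout, $\rho_\nu:(0,\infty)\to[0,\infty)$, for $0<\nu<\nu_0$, are nonincreasing functions whose tails $\tau_\nu(\delta)=\int_\delta^\infty\rho_\nu(r)r^{n-1}\,dr$ satisfy
$$
\tau_\nu(0)=1,\qquad \lim_{\nu\to0}\tau_\nu(\delta)=0\quad\text{for every }\delta>0 .
$$
For $x\in\Omega$ and any unit vector $e$, set
$$
D_\nu f(x)=\left(\int_\Omega\frac{|f(x)-f(y)|^p}{|x-y|^p}\,\rho_\nu(|x-y|)\,dy\right)^{1/p},
$$
$$
\kappa=\int_{\mathbb S^{n-1}}|e\cdot\omega|^p\,d\sigma(\omega)=\frac{2\pi^{(n-1)/2}\,\Gamma(\frac{p+1}2)}{\Gamma(\frac{p+n}2)}.
$$

### 1.2. The theorem and its known proof

The following statement contains the main result of [17], which is Theorem 5.6 there, together with Theorem 4.2 of that paper.

**Theorem 1 (Zhu–Yang–Yuan).** *Let $\Omega$ be a bounded $(\varepsilon,\infty)$-domain. Suppose that $X$ and $Y=X^{1/p}$ are ball Banach function spaces, that $X$ has an absolutely continuous norm, and that the Hardy–Littlewood maximal operator $M$ is bounded on $Y'$.*

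*(i) For every $f\in\dot W^{1,X}(\Omega)$,*
$$
\lim_{\nu\to0}\|D_\nu f\|_{X(\Omega)}=\kappa^{1/p}\|\nabla f\|_{X(\Omega)} .
$$

*(ii) If $X'$ also has an absolutely continuous norm, then $f\in W^{1,X}(\Omega)$ if and only if $f\in X(\Omega)$ and $\liminf_{\nu\to0}\|D_\nu f\|_{X(\Omega)}<\infty$.*

For $X=L^p$ and smooth $\Omega$, this is due to Bourgain, Brezis and Mironescu [2]; see also [3]. Dai, Grafakos, Pan, Yang, Yuan and Zhang [6] treated ball Banach function spaces on $\mathbb R^n$.

The proof in [17] first computes the limit for $f\in C^\infty(\overline\Omega)$. It then uses four further ingredients:

1. Density of $C^\infty(\overline\Omega)$ in $\dot W^{1,X}(\Omega)$, obtained by adapting Chua's weighted approximation argument [5].
2. Chua's weighted version [5] of Jones's extension theorem [10].
3. An $A_1$-weighted upper estimate on $\mathbb R^n$ from [6], transferred to $X$ by Rubio de Francia extrapolation.
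4. For (ii), another estimate from [6], local doubling of $X'$, and density of $C_c^\infty(\Omega)$ in $X'(\Omega)$.

I know of no simpler proof in the literature. The article [18] is set on extension domains, so its use on uniform domains still calls for an extension theorem. The recent paper [12, Remark 1.3] takes the upper estimate from [18], and the related inequalities on cubes in [9] use extrapolation. The results for arbitrary open sets in [7, 11, 13] concern Lebesgue norms and restrict the inner integral to a ball inside $\Omega$, so they do not contain Theorem 1.

### 1.3. What is new

The contribution of this paper is a proof that needs neither the smooth case nor any of ingredients 1–4. It rests on the pointwise inequality (6) below, and it yields a stronger statement.

Write $g_B$ for the mean of $g$ over a ball $B$, and let $A_tg(x)=g_{B(x,t)}$. We use two conditions.

**(H1)** $Y=X^{1/p}$ is a ball Banach function space, and $K:=\sup_{t>0}\|A_t\|_{Y\to Y}<\infty$.

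**(H2)** $\|\mathbf 1_{S_k}\|_{X'}\to0$ whenever $S_k$ are bounded measurable sets with $S_k\downarrow\emptyset$.

The letter $C$ denotes constants depending only on $n$, $p$ and $\varepsilon$.

**Theorem 2.** *Let $X$ be a ball Banach function space.*

*(a) Assume (H1). Let $\Omega$ be an $(\varepsilon,\infty)$-domain, bounded or not, and let $f\in\dot W^{1,X}(\Omega)$. Then*
$$
\sup_\nu\|D_\nu f\|_{X(\Omega)}\le CK^{1/p}\|\nabla f\|_{X(\Omega)},
$$
*and $D_\nu f\to\kappa^{1/p}|\nabla f|$ a.e. in $\Omega$ as $\nu\to0$.*

*(b) If, in addition, $X$ has an absolutely continuous norm, then $D_\nu f\to\kappa^{1/p}|\nabla f|$ in the norm of $X(\Omega)$.*

*(c) Assume only (H2), and let $\Omega$ be any open set. If $f\in L^1_{\rm loc}(\Omega)$ and $\liminf_{\nu\to0}\|D_\nu f\|_{X(\Omega)}<\infty$, then $f\in\dot W^{1,X}(\Omega)$.*

Theorem 1 follows in a few lines (Section 5). We also see there that, in Theorem 1, $\Omega$ may be unbounded, the hypothesis on $M$ may be replaced by (H1), and the hypothesis on $X'$ is redundant when $p>1$.

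Several of the ideas have antecedents.

- Lemma 3 is a form of the familiar Riesz potential estimate, usually proved with chains of balls (see [8]). Here the intermediate value theorem replaces the chains.
- Subtracting the first-order Taylor polynomial goes back to the $L^p$-differentiability of Calderón and Zygmund. Spector [15] and Brezis and Nguyen [4] used it for the present problem with $X=L^p$ and $\Omega=\mathbb R^n$.
- Section 4 combines the test-function method of [2] with Stein's convolution argument, reported in [3].
- Uniform boundedness of ball averages already appears in [6].

### 1.4. Tools

Besides the Hahn–Banach and Radon–Nikodym theorems, we use three textbook facts.

- **Poincaré's inequality.** If $B$ is a ball of radius $r$ and $u\in W^{1,1}(B)$, then $\int_B|u-u_B|\le Cr\int_B|\nabla u|$.
- **Lebesgue's differentiation theorem.** If $G\in L^q_{\rm loc}$ with $1\le q<\infty$, then for a.e. $x$ the mean of $|G-G(x)|^q$ over $B(x,t)$ tends to $0$ as $t\to0$. For $q=1$, such an $x$ is called a Lebesgue point.
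- **The Lorentz–Luxemburg theorem.** Every ball Banach function space $Z$ satisfies $Z''=Z$ with equal norms ([16, Ch. 15]; see also [1, Ch. 1, Theorem 2.7]).

We also use two immediate consequences of the definitions. First, the Fatou property extends the triangle inequality to series of nonnegative functions.

Second, *dominated convergence* holds when the norm is absolutely continuous: if $|g_k|\le g\in X$ and $g_k\to0$ a.e., then $\|g_k\|_X\to0$. Indeed, for $\eta>0$ the sets $S_k=\{|g_k|>\eta g\}$ satisfy $\mathbf 1_{S_k}\to0$ a.e., and $\|g_k\|_X\le\eta\|g\|_X+\|g\mathbf 1_{S_k}\|_X$.

## 2. The pointwise inequality

In this section $\Omega$ is an $(\varepsilon,\infty)$-domain, and the space $X$ plays no role. **In Sections 2 and 3, and in all sums, $s$ and $t$ range over the dyadic numbers $2^j$, $j\in\mathbb Z$.**

**Lemma 3.** *Let $u\in W^{1,1}_{\rm loc}(\Omega)$, and let $g\ge0$ be a measurable function on $\mathbb R^n$ with $|\nabla u|\le g$ a.e. in $\Omega$. For any two distinct Lebesgue points $x,y\in\Omega$ of $u$,*
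$$
|u(x)-u(y)|\le C\sum_{t\le2|x-y|/\varepsilon}t\,\big(A_tg(x)+A_tg(y)\big).
$$

*Proof.* Take $\gamma$ as in (1). For $z\in\gamma\setminus\{x,y\}$, put
$$
m(z)=\min\{|z-x|,|z-y|\},\qquad B_z=B\big(z,\varepsilon m(z)/4\big).
$$
The length bound in (1) gives $m(z)\le|x-y|/(2\varepsilon)$. Since $\max\{|z-x|,|z-y|\}\ge|x-y|/2$, the second condition gives $d(z)\ge\varepsilon m(z)/2$. Thus $\overline{B_z}\subset\Omega$.

Let $v(z)$ be the mean of $u$ over the concentric ball $\frac14B_z$, and set $v(x)=u(x)$ and $v(y)=u(y)$. Then $v$ is continuous on $\gamma$. This is clear away from $x$ and $y$. For $z$ near $x$, the ball $\frac14B_z$ lies in $B(x,2|z-x|)$ and fills a fixed proportion of it. Since $x$ is a Lebesgue point, $v(z)\to u(x)$ as $z\to x$. The same holds at $y$.

For $w\in\{x,y\}$ and $t\le2|x-y|/\varepsilon$, let
$$
\gamma_{w,t}=\{z\in\gamma\setminus\{x,y\}:\ t/4<m(z)=|z-w|\le t/2\}.
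$$
These sets cover $\gamma\setminus\{x,y\}$. If $z\in\gamma_{w,t}$, then the radius of $B_z$ lies in $(\varepsilon t/16,\varepsilon t/8]$, and $B_z\subset B(w,t)$. If also $z'\in\gamma_{w,t}$ and $|z-z'|\le\varepsilon t/32$, then $\frac14B_{z'}\subset B_z$. Poincaré's inequality therefore gives
$$
|v(z')-u_{B_z}|\le Ct^{-n}\int_{B_z}|u-u_{B_z}|\le Ct\,A_tg(w).
$$
Being a subset of $B(w,t)$, the set $\gamma_{w,t}$ is a union of at most $C$ sets of diameter at most $\varepsilon t/32$. Hence $v(\gamma_{w,t})$ is covered by intervals of total length at most $Ct\,A_tg(w)$.

By the intermediate value theorem, the sets $v(\gamma_{w,t})$ together cover the open interval between $u(x)$ and $u(y)$. Adding the lengths proves the lemma. ∎

**Lemma 4.** *There are numbers $a_\nu(t)\ge0$, depending only on $\rho_\nu$, $n$, $p$ and $\varepsilon$, such that*
$$
\sum_ta_\nu(t)\le C,\qquad\lim_{\nu\to0}\sum_{t>\delta}a_\nu(t)=0\quad\text{for every }\delta>0,\tag{2}
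$$
*and such that, for $u,g$ as in Lemma 3 and every Lebesgue point $x\in\Omega$ of $u$,*
$$
D_\nu u(x)^p\le\sum_ta_\nu(t)\,A_t(g^p)(x).\tag{3}
$$

*Proof.* Let $\lambda$ be the least power of $2$ with $\lambda\ge4/\varepsilon$. Fix $s$, and note that $\sum_{t\le\lambda s}t/s=2\lambda$. By Lemma 3 and Hölder's inequality, for a.e. $y\in\Omega$ with $s\le|x-y|<2s$,
$$
\frac{|u(x)-u(y)|^p}{|x-y|^p}\le C\sum_{t\le\lambda s}\frac ts\,\big(A_t(g^p)(x)+A_t(g^p)(y)\big).\tag{4}
$$
For $t\le\lambda s$, Fubini's theorem gives
$$
\int_{B(x,2s)}A_t(g^p)(y)\,dy\le\int_{B(x,2\lambda s)}g^p\le Cs^nA_{2\lambda s}(g^p)(x).
$$
Multiply (4) by $\rho_\nu(|x-y|)$, which is at most $\rho_\nu(s)$. Integrate over these $y$, and sum over $s$. We obtain
$$
D_\nu u(x)^p\le C\sum_ss^n\rho_\nu(s)\sum_{t\le2\lambda s}\frac ts\,A_t(g^p)(x),
$$
where the term $t=2\lambda s$ absorbs all the averages centred at $y$. This is (3), with
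$$
a_\nu(t)=C\sum_{s\ge t/(2\lambda)}\frac ts\,s^n\rho_\nu(s).
$$
Monotonicity of $\rho_\nu$ gives $s^n\rho_\nu(s)\le C\int_{s/2}^s\rho_\nu(r)r^{n-1}dr$. So for every $\delta\ge0$,
$$
\sum_{t>\delta}a_\nu(t)\le C\sum_{s>\delta/(2\lambda)}s^n\rho_\nu(s)\le C\,\tau_\nu\Big(\frac{\delta}{4\lambda}\Big).
$$
This proves (2). ∎

Splitting the sum at a small $\delta$, we see from (2) that
$$
\lim_{\nu\to0}\sum_ta_\nu(t)\,b(t)=0\quad\text{whenever $b$ is bounded and }\lim_{t\to0}b(t)=0.\tag{5}
$$

For a vector field $G$ on $\mathbb R^n$, write
$$
E_tG(x)=\frac1{|B(x,t)|}\int_{B(x,t)}|G(z)-G(x)|^p\,dz .
$$

**Proposition 5.** *Let $f\in W^{1,1}_{\rm loc}(\Omega)$, and let $G$ be $\nabla f$ extended by zero. For every Lebesgue point $x\in\Omega$ of $f$ and every $\nu$,*
$$
\Big|D_\nu f(x)-\kappa^{1/p}|G(x)|\Big|\le\Big(\sum_ta_\nu(t)\,E_tG(x)\Big)^{1/p}+\kappa^{1/p}\,\tau_\nu(d(x))\,|G(x)|.\tag{6}
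$$

*Proof.* Fix $x$, and let $\ell(y)=G(x)\cdot y$. Then $x$ is a Lebesgue point of $u=f-\ell$. Minkowski's inequality and (3), applied with $g=|G-G(x)|$, give
$$
|D_\nu f(x)-D_\nu\ell(x)|^p\le D_\nu(f-\ell)(x)^p\le\sum_ta_\nu(t)\,E_tG(x).
$$
Since $B(x,d(x))\subset\Omega\subset\mathbb R^n$, polar coordinates give
$$
\big(1-\tau_\nu(d(x))\big)\,\kappa|G(x)|^p\le D_\nu\ell(x)^p\le\kappa|G(x)|^p .
$$
As $(1-\tau)^{1/p}\ge1-\tau$ for $0\le\tau\le1$, inequality (6) follows. ∎

## 3. Proof of Theorem 2(a) and (b)

Let $G$ be $\nabla f$ extended by zero, so that $|G|^p\in Y\subset L^1_{\rm loc}(\mathbb R^n)$. For every vector field $H$ with $|H|\in X$, we have
$$
E_tH\le2^{p-1}\big(A_t(|H|^p)+|H|^p\big),\qquad\text{hence}\qquad\|E_tH\|_Y\le2^{p-1}(K+1)\|H\|_X^p .\tag{7}
$$

**Proof of (b).** We first show that $\|E_tG\|_Y\to0$ as $t\to0$.

Let $G_N=G\,\mathbf 1_{B(0,N)\cap\{|G|\le N\}}$. For $t\le1$ we have $(E_tG_N)^{1/p}\le2N\,\mathbf 1_{B(0,N+1)}$, and $E_tG_N\to0$ a.e. by Lebesgue's theorem. Dominated convergence in $X$ gives $\|E_tG_N\|_Y\to0$. Since $E_tG\le2^{p-1}\big(E_tG_N+E_t(G-G_N)\big)$, (7) yields
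$$
\limsup_{t\to0}\|E_tG\|_Y\le C(K+1)\|G-G_N\|_X^p .
$$
The right side tends to $0$ as $N\to\infty$, by absolute continuity. This proves the claim.

Now take norms in (6) and use the triangle inequality in $Y$:
$$
\big\|D_\nu f-\kappa^{1/p}|\nabla f|\big\|_{X(\Omega)}\le\Big(\sum_ta_\nu(t)\|E_tG\|_Y\Big)^{1/p}+\kappa^{1/p}\big\|\tau_\nu(d(\cdot))\,G\big\|_{X(\Omega)} .
$$
The first term tends to $0$ by (5), because $\|E_tG\|_Y$ is bounded by (7) and tends to $0$ with $t$. The second tends to $0$ by dominated convergence, because $\tau_\nu\le1$ and $d>0$ on $\Omega$. ∎

**Proof of (a).** This part is not needed for Theorem 1.

Taking $Y$-norms in (3), with $u=f$ and $g=|G|$, gives $\|D_\nu f\|_{X(\Omega)}^p\le CK\|G\|_X^p$.

For a.e. $x$, Lebesgue's theorem gives $E_tG(x)\to0$ as $t\to0$. For $t\ge1$ and $z\in B(x,1)$ we have $A_t(|G|^p)(x)\le2^nA_{2t}(|G|^p)(z)$. Taking $Y$-norms in $z$ gives
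$$
A_t(|G|^p)(x)\,\|\mathbf 1_{B(x,1)}\|_Y\le2^nK\|G\|_X^p .
$$
By (7), it follows that $t\mapsto E_tG(x)$ is bounded for a.e. $x$. Now (5) and (6) give the a.e. convergence. ∎

## 4. Proof of Theorem 2(c)

Put $L=\liminf_{\nu\to0}\|D_\nu f\|_{X(\Omega)}$. Fix $\phi\in C_c^\infty(\Omega)$ and $0<\delta<\operatorname{dist}(\operatorname{supp}\phi,\partial\Omega)$. The function
$$
F(h)=\int f(x+h)\phi(x)\,dx=\int_\Omega f(y)\phi(y-h)\,dy
$$
is smooth near $\{|h|\le\delta\}$, and $\nabla F(0)=-\int_\Omega f\,\nabla\phi$. By Minkowski's integral inequality,
$$
\left(\int_{|h|<\delta}\frac{|F(h)-F(0)|^p}{|h|^p}\rho_\nu(|h|)\,dh\right)^{1/p}\le\int_\Omega|\phi|\,D_\nu f\le\|\phi\|_{X'}\|D_\nu f\|_{X(\Omega)} .
$$
The function $r\mapsto r^{-p}\int_{\mathbb S^{n-1}}|F(r\omega)-F(0)|^p\,d\sigma(\omega)$ is bounded on $(0,\delta)$ and tends to $\kappa|\nabla F(0)|^p$ as $r\to0$. By polar coordinates, the left side above therefore tends to $\kappa^{1/p}|\nabla F(0)|$ as $\nu\to0$. Hence
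$$
\Big|\int_\Omega f\,\nabla\phi\Big|\le\kappa^{-1/p}L\,\|\phi\|_{X'}\qquad\text{for all }\phi\in C_c^\infty(\Omega).
$$

The rest is the standard representation argument (compare [1, Ch. 1, §4]). Fix $j$. By Hahn–Banach, $\phi\mapsto-\int_\Omega f\,\partial_j\phi$ extends to a bounded linear functional $\Lambda$ on $X'$. By (H2), the set function $S\mapsto\Lambda(\mathbf 1_S)$ is countably additive on the measurable subsets of each ball. It also vanishes on null sets.

The Radon–Nikodym theorem thus gives $g\in L^1_{\rm loc}(\mathbb R^n)$ with $\Lambda(\phi)=\int g\phi$ for all simple $\phi$ of bounded support. By uniform approximation, this identity holds for all bounded measurable $\phi$ of bounded support. In particular, $\partial_jf=g$ weakly in $\Omega$.

Finally, given $\psi\in X'$, take $\phi=\operatorname{sgn}(g)\min\{|\psi|,N\}\mathbf 1_{B(0,N)}$ and let $N\to\infty$. This gives $\int|g\psi|\le\|\Lambda\|\,\|\psi\|_{X'}$, so $g\in X''=X$. Since $j$ was arbitrary, $f\in\dot W^{1,X}(\Omega)$. ∎

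## 5. Proof of Theorem 1

For nonnegative $g\in Y$ and $\psi\in Y'$, and any $t>0$, Fubini's theorem gives
$$
\int\psi\,A_tg=\int g\,A_t\psi\le\int g\,M\psi\le\|M\|_{Y'\to Y'}\|g\|_Y\|\psi\|_{Y'} .
$$
Since $Y''=Y$, condition (H1) holds with $K\le\|M\|_{Y'\to Y'}$. Theorem 2(b) now gives (i), and with it the "only if" part of (ii).

If $X'$ has an absolutely continuous norm, then (H2) holds, because $\mathbf 1_B\in X'$ for every ball $B$. Since $X(\Omega)\subset L^1_{\rm loc}(\Omega)$, Theorem 2(c) gives the "if" part of (ii). ∎

**Remark 6 (the hypothesis on $X'$).** Suppose that, for some $q>1$, we have $\|g\|_{L^q(B)}\le C_B\|g\|_X$ for every ball $B$. Hölder's inequality then gives $\|\mathbf 1_S\|_{X'}\le C_B|S|^{1-1/q}$ for $S\subset B$, so (H2) holds.

This applies with $q=p$ whenever $p>1$ and $Y$ is a ball Banach function space. So the hypothesis on $X'$ in Theorem 1(ii) is redundant for $p>1$. It cannot be dropped for $p=1$: if $X=L^1$ and $f$ is the indicator of a ball compactly contained in $\Omega$, then $\|D_\nu f\|_{L^1(\Omega)}$ is bounded in $\nu$.

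**Remark 7 (translation-invariant spaces).** If $Y$ is a ball Banach function space with a translation-invariant norm, then (H1) holds with $K\le1$, by Minkowski's integral inequality. No maximal theorem is needed.

For example, the conclusions of Theorem 1 hold for the mixed-norm spaces $L^{\vec r}$ with $\vec r\in(1,\infty)^n$ and $1\le p\le\min_ir_i$. The corresponding result in [17, §6.4] assumes $p<\min_ir_i$.

**Remark 8 (extension domains).** Let $\Omega$ be any open set, and suppose $f=\tilde f|_\Omega$ with $\tilde f\in\dot W^{1,X}(\mathbb R^n)$. In the proof of Proposition 5, bound $D_\nu(f-\ell)(x)$ by the same expression for $\tilde f-\ell$ on $\mathbb R^n$, which is a $(1,\infty)$-domain. This gives (6) on $\Omega$ with $G=\nabla\tilde f$, and the proof of Theorem 2(b) is unchanged.

Since Theorem 2(c) holds on every open set, Theorem 1(ii) and the limit formula for $f\in W^{1,X}(\Omega)$ also hold on every $W^{1,X}$-extension domain, the setting of [18].

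The extension theorems in [17, §3] are separate results. We neither use nor reprove them.
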